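\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\steer}[1]{\rightsquigarrow_{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Controllability of the degenerate $p$-Laplace equation]{Small-time global approximate controllability\\ of the degenerate parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $p>2$ and in every dimension $n\ge2$, the equation
\[
\partial_t u-\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)=f
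\]
on a bounded domain is approximately controllable in any positive time by smooth forces supported in any given open subset, although it has finite speed of propagation. The force can be chosen independently of the initial state. Approximate controllability fails for $1<p<2$. We also show that, for $p>2$, a single scalar input brings all initial states close to zero in any time, in every dimension and for merely measurable coefficients. The proofs are based on large oscillating $p$-harmonic functions and on the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

The subject of this paper is the control system
\begin{equation}\label{eq-main}
\begin{cases}
\,\partial_t u-\Delta_p u=f & \text{in }\Omega\times(0,T),\\
\,u=0 & \text{on }\partial\Omega\times(0,T),\\
\,u(0)=u_0,
\end{cases}
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $\Omega\subset\R^n$ is a bounded domain, and the force $f$ acts only in a small open set $\omega\subset\Omega$. The system is \emph{approximately controllable} in time $T$ if, for each $u_0$, the attainable states $u(T)$ are dense in $L^2(\Omega)$.

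For $p=2$ this property is a classical consequence of duality and unique continuation, and it survives the addition of a globally Lipschitz reaction term \cite{FPZ}. Much less is known when the nonlinearity lies in the principal part. For $\partial_tu-\Delta\phi(u)=f$, D\'iaz and Ramos \cite{DR} obtained a positive result when $\phi$ is essentially linear at infinity, and found an obstruction for fast diffusion. Coron, D\'iaz, Drici and Mingazzini \cite{CDDM} proved null controllability of one-dimensional slow diffusion, with boundary controls and an additional force acting on the whole interval. For non-degenerate quasilinear equations there are local results, see for instance \cite{LZ}.

The works closest to ours concern diffusion coefficients depending on the gradient. Fern\'andez-Cara, L\'imaco, Thamsten and Menezes \cite{FLTM} proved null controllability of a non-degenerate equation of this type for small and regular data, and described the global problem as open. The preprint \cite{CL} of C\^indea and Lacour states that \eqref{eq-main} can be steered close to zero in any time when $3/2<p<3$. It does not treat other targets or the range $p\ge3$. For $p<2$ its statement conflicts with Proposition~\ref{prop-fast} below, and we do not use it. As far as we know, approximate controllability of \eqref{eq-main} has not been established for any $p>2$.

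In this range the equation is degenerate and disturbances travel with finite speed \cite{DB}. The linearization at $u=0$ is $\partial_tu=f$, which has no effect outside $\omega$. A large force does reach distant points quickly, but it leaves a large state behind, and this has to be removed equally quickly. Nevertheless, the answer is positive.

\begin{theorem}\label{th-intro}
Let $n\ge2$, $1<p<\infty$ and $T>0$. Let $\omega$ be a non-empty open subset of $\Omega$ which is not dense in $\Omega$. Then \eqref{eq-main} is approximately controllable in time $T$ if and only if $p\ge2$.
\end{theorem}

Theorem~\ref{th-main} gives a stronger form of the case $p>2$. Theorem~\ref{th-scalar} deals with the target zero, for one scalar input and rough coefficients.

The proof is in the spirit of Coron's return method \cite{Co}, but it uses neither a linearized control problem nor unique continuation. Starting from Wolff's oscillating $p$-harmonic function \cite{Wo}, we build a trajectory which leaves $0$, becomes enormous on a prescribed set $P$, stays negligible outside $P$, and almost returns to $0$. While it lasts, it turns $P$ into a perfect conductor. This allows us to replace the state on $P$ by any constant and to leave it nearly unchanged elsewhere. Many such replacements produce an arbitrary profile on a ball, and this ball can then serve as a new control region. The successive enlargement of the set of available controls is modelled on the saturation method of Agrachev and Sarychev \cite{AS}.

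\medskip

Section~\ref{sec-2} gives the precise statements, together with the short argument for $p<2$. The case $p>2$ is proved in Section~\ref{sec-3}.

\section{Statement of the main results}\label{sec-2}

Throughout, $\Omega\subset\R^n$ is bounded, open and connected, with no assumption on its boundary. We write $\|\cdot\|$ for the $L^2$-norm, $B(y,r)$ for an open ball, and $B_r=B(0,r)$. Functions in $L^2(O)$ or $W^{1,p}_0(O)$ are extended by zero outside $O$.

Let $p>2$, $p'=p/(p-1)$ and $V=W^{1,p}_0(\Omega)$. For $u_0\in L^2(\Omega)$ and $f\in L^{p'}(0,T;V')$, problem \eqref{eq-main} has a unique weak solution
\[
u\in L^p(0,T;V)\cap C([0,T];L^2(\Omega)),\qquad \partial_tu\in L^{p'}(0,T;V'),
\]
see \cite[Chapter~2]{Li}. Our main result is the following.

\begin{theorem}\label{th-main}
Let $n\ge2$, $p>2$, $T>0$, and let $\omega\subset\Omega$ be open and non-empty. For every $u_1\in L^2(\Omega)$ and $\varepsilon>0$ there exists $f\in C_c^\infty(\omega\times(0,T))$ such that the solution of \eqref{eq-main} satisfies
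\[
\|u(T)-u_1\|<\varepsilon\qquad\text{for every }u_0\in L^2(\Omega).
\]
If $u_1\in C(\overline\Omega)$ vanishes on $\partial\Omega$, the same holds with the norm of $L^\infty(\Omega)$.
\end{theorem}

To approach the target zero, much less structure is needed. Let $M(x)$ be a measurable symmetric matrix field whose eigenvalues lie between two positive constants, and put
\begin{equation}\label{eq-flux}
A(x,\xi)=\bigl(M(x)\xi\cdot\xi\bigr)^{(p-2)/2}M(x)\xi .
\end{equation}

\begin{theorem}\label{th-scalar}
Let $n\ge1$, $p>2$, $T>0$, and let $b\in L^2(\Omega)$ with $b\ge0$ and $b\not\equiv0$. For every $\varepsilon>0$ there exists $\gamma\in C_c^\infty(0,T)$ such that all solutions of
\begin{equation}\label{eq-scalar}
\partial_tu-\dv A(x,\nabla u)=\gamma(t)\,b(x)\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),
\end{equation}
with $u(0)\in L^2(\Omega)$ satisfy $\|u(T)\|<\varepsilon$.
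\end{theorem}

\begin{remark}[Comparison with the heat equation]
Theorem~\ref{th-scalar} is false for $p=2$, even if $\gamma$ may depend on $u(0)$. Indeed, the input then has no influence on the eigenmodes orthogonal to $b$.
\hfill$\lhd$
\end{remark}

Boundary controls are obtained in the usual way.

\begin{corollary}
Let $n\ge2$, $p>2$, $T>0$, let $\Omega$ be Lipschitz, and let $\Gamma\subset\partial\Omega$ be relatively open and non-empty. For $u_0,u_1\in L^2(\Omega)$ and $\varepsilon>0$ there is a weak solution of $\partial_tu=\Delta_pu$ in $\Omega\times(0,T)$ with $u(0)=u_0$, with zero trace on $\partial\Omega\setminus\Gamma$, and with $\|u(T)-u_1\|<\varepsilon$.
\end{corollary}

To see this, take a ball $B$ centred on $\Gamma$ with $\overline B\cap\partial\Omega\subset\Gamma$, apply Theorem~\ref{th-main} in $\Omega\cup B$ with $\omega=B\setminus\overline\Omega$, and restrict the solution to $\Omega$.

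For $p<2$ there is an obstruction like the one in \cite{DR}. It comes from a standard local estimate of Herrero--Pierre type \cite{HP}. Here solutions are those of the $L^2$-gradient flow.

\begin{proposition}\label{prop-fast}
Let $1<p<2$ and let $B$ be a ball with $\overline B\subset\Omega\setminus\overline\omega$. Let $u$ solve \eqref{eq-main} with $f\in L^2(\omega\times(0,T))$, and let $\bar u$ solve it with $f=0$ and the same $u_0$. Then
\[
\|u(T)-\bar u(T)\|_{L^2(B)}\le C\,T^{1/(2-p)},
\]
where $C$ does not depend on $f$, $u_0$ or $T$.
\end{proposition}

\begin{proof}
Put $w=u-\bar u$ and $F=|\nabla u|^{p-2}\nabla u-|\nabla\bar u|^{p-2}\nabla\bar u$. Since $p<2$, we have $|F|^{p'}\le C\,F\cdot\nabla w$. Let $q=2p/(2-p)$, and let $0\le\zeta\in C_c^\infty(\Omega\setminus\overline\omega)$ equal $1$ on $B$. Test the equation for $w$ with $w\zeta^q$ and use Young's inequality. As $q-p=qp/2$, the function $y(t)=\int w^2\zeta^q$ satisfies
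\[
y'\le C\int|w|^p\zeta^{q-p}\le C\,y^{p/2},\qquad y(0)=0.
\]
Hence $y(T)\le C\,T^{2/(2-p)}$.
\end{proof}

Thus, for $p<2$, the attainable states are never dense. Moreover, a datum with $u_0\not\equiv0$ on $B$ cannot be brought arbitrarily close to zero if $T$ is small. Theorem~\ref{th-intro} follows from Proposition~\ref{prop-fast}, Theorem~\ref{th-main} and the classical case $p=2$.

\section{Proof of the main results}\label{sec-3}

In Section~\ref{sec-3.1} we reduce controllability to the possibility of making the state constant on suitable sets. Section~\ref{sec-3.2} provides the stationary solutions used for this purpose. The two theorems are then proved in Sections~\ref{sec-3.3} and~\ref{sec-3.4}.

From now on $p>2$. We omit $x$ in $A(x,\xi)$, and $M$ is the identity except in Section~\ref{sec-3.3}. For all fluxes \eqref{eq-flux} one has
\begin{equation}\label{eq-mono}
\begin{gathered}
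|A(\xi)-A(\xi')|\le C(|\xi|+|\xi-\xi'|)^{p-2}|\xi-\xi'|,\\
\mathcal D(\xi,\xi'):=(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge C^{-1}\bigl(|\xi|^{p-2}|\xi-\xi'|^2+|\xi-\xi'|^p\bigr).
\end{gathered}
\end{equation}
We use the weak comparison principle and two standard consequences of \eqref{eq-mono}. First, solutions $u,v$ with forces $f,\tilde f$ satisfy
\begin{equation}\label{eq-stab}
\|u(t)-v(t)\|^2\le\|u(0)-v(0)\|^2+C\|f-\tilde f\|^{p'}_{L^{p'}(0,t;V')}.
\end{equation}
Second, let $u,v$ be solutions on a bounded open set with the same force and the same boundary values. By Poincar\'e's inequality, $y=\|u-v\|^2$ obeys $y'=-2\int\mathcal D(\nabla u,\nabla v)\le-C^{-1}y^{p/2}$. Therefore
\begin{equation}\label{eq-univ}
\|u(t)-v(t)\|^2+\int_t^{t'}\!\!\int\mathcal D(\nabla u,\nabla v)\le C\,t^{-2/(p-2)}\qquad(0<t<t'),
\end{equation}
with $C$ independent of the force and of the initial and boundary data.

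\subsection{A semi-abstract result}\label{sec-3.1}

Let $O\subset\Omega$ be open and let $u_0,u_1\in L^2(\Omega)$. We write
\[
u_0\steer{O}u_1
\]
if for every $\varepsilon>0$ there are $\tau\in(0,\varepsilon)$ and $f\in C_c^\infty(O\times(0,\tau))$ such that the solution starting from $u_0$ satisfies $\|u(\tau)-u_1\|<\varepsilon$. By \eqref{eq-stab}, this relation is transitive and is closed in $L^2(\Omega)\times L^2(\Omega)$.

The relation does not change if we admit all $f\in L^{p'}(0,\tau;V')$ supported in $K\times[0,\tau]$, with $K\subset O$ compact. Indeed, such a force equals $\chi\dv F$ with $\chi\in C_c^\infty(O)$ and $F\in L^{p'}$, and we may approximate $F$ by smooth compactly supported fields and use \eqref{eq-stab}.

We call $O$ \emph{accessible} if $u\steer{\omega}u+g$ for all $u\in L^2(\Omega)$ and $g\in L^2(O)$. By transitivity and closedness, any union of accessible sets is accessible.

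\begin{lemma}\label{lem-imp}
\emph{(i)} One has $u\steer{O}u+g$ for all $u\in L^2(\Omega)$ and $g\in L^2(O)$. In particular, $\omega$ is accessible.

\emph{(ii)} If $O$ is accessible and $u_0\steer{O}u_1$, then $u_0\steer{\omega}u_1$.
\end{lemma}

\begin{proof}
(i) We may assume that $u\in C_c^\infty(\Omega)$ and $g\in C_c^\infty(O)$. The function $v=u+tg/\tau$ solves the equation with force $g/\tau-\Delta_pv$, and $\|\Delta_pv\|_{L^{p'}(0,\tau;V')}\to0$ as $\tau\to0$. By \eqref{eq-stab}, the force $g/\tau$ has the required effect.

(ii) Let $u$ be the solution with datum $u_0$ and force $f\in C_c^\infty(O\times(0,\tau))$. For $J\in\mathbb N$ put $t_j=j\tau/J$. Let $u^J$ start from $u_0$, evolve without force on each interval $(t_{j-1},t_j)$, and jump by $\int_{t_{j-1}}^{t_j}f\,dt\in L^2(O)$ at time $t_j$.

Set $r(t)=\int_{t_{j-1}}^tf\,ds$ on $[t_{j-1},t_j)$ and $r(\tau)=0$, so that $\|r(t)\|_V\le C/J$. Then $y=u^J+r$ is continuous in time and $\partial_ty-\Delta_p(y-r)=f$. We subtract the equation for $u$, test with $y-u$, and apply \eqref{eq-mono} to the pair $\nabla(y-r)$, $\nabla(u-r)$. This gives
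\[
\|u^J(\tau)-u(\tau)\|^2\le C\int_0^\tau\!\!\int_\Omega|A(\nabla u-\nabla r)-A(\nabla u)|^{p'}\longrightarrow0\qquad(J\to\infty).
\]
Fix a large $J$. Since $O$ is accessible, each jump can be replaced by a control in $\omega$, with an error and a duration as small as we wish. By \eqref{eq-stab} these errors are not amplified later, and the claim follows.
\end{proof}

\begin{lemma}\label{lem-abs}
Assume that, for every $y\in\Omega$, every unit vector $e$ and all $0<\delta<a$ with $\overline{B(y,a)}\subset\Omega$, there is an open set $P$ with the following properties.
\begin{itemize}
\item[$(H_1)$] $\{y+te:0\le t<a\}\subset P\subset B(y,a)$.
\item[$(H_2)$] If $O\subset\Omega$ is open and contains $\overline{B(y,\delta)}$, then
\[
u_0\steer{O}c\,\one_P+u_0\one_{\Omega\setminus P}\qquad\text{for all }u_0\in L^2(\Omega),\ c\in\R .
\]
\end{itemize}
Then $u_0\steer{\omega}u_1$ for all $u_0,u_1\in L^2(\Omega)$.
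\end{lemma}

\begin{proof}
Let $O\supset\omega$ be the union of all accessible sets. We must show that $O=\Omega$. We claim that
\begin{equation}\label{eq-claim}
x_0\in O,\quad\overline{B(x_0,2r)}\subset\Omega\quad\Longrightarrow\quad B(x_0,r)\text{ is accessible}.
\end{equation}
This implies that $O$ is relatively closed in $\Omega$, so the lemma follows by connectedness.

Let $x_0=0$ and choose $\delta\in(0,r/3)$ with $\overline B_{3\delta}\subset O$. For $3\delta<|z|<2r$, let $P(z)$ be the set given by the assumption for
\[
e=z/|z|,\qquad y=\delta e,\qquad a=|z|-\delta .
\]
By $(H_2)$ and Lemma~\ref{lem-imp}(ii), replacing the state on $P(z)$ by a constant is a step of the relation $\steer{\omega}$.

If $x\in P(z)$, then $|x-\delta e|<|z|-\delta$. Hence $|x|<|z|$ and $2\delta(|z|-x\cdot e)<|z|^2-|x|^2$. It follows that
\begin{equation}\label{eq-lens}
|x-z|^2\le2|z|\,(|z|-x\cdot e)\le\frac{8r^2}{\delta}\,(|z|-|x|)\qquad\text{for }x\in P(z).
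\end{equation}

By closedness it is enough to prove that $u\steer{\omega}u_1:=u+g$ for $u\in C_c^\infty(\Omega)$ and $g\in C_c^\infty(B_r)$. For $J\in\mathbb N$ put $d=(r-3\delta)/J$ and $r_j=3\delta+jd$. Let $0\le j<J$. By $(H_1)$ and compactness, the shell $\{r_j\le|x|\le r_{j+1}\}$ is covered by finitely many sets $P(z)$ with $|z|=r_j+2d$. We call them the sets of generation $j$.

Starting from $u$, we replace the state on each of these sets $P(z)$ by the constant $u_1(z)$. We treat generation $J-1$ first, then generation $J-2$, and so on down to generation $0$. Finally we replace the state on $B_{3\delta}\subset O$ by $u_1$. The resulting function $\tilde u$ satisfies $u\steer{\omega}\tilde u$.

Let $|x|\ge3\delta$. If $x$ lies in none of the sets, then $|x|>r$ and $\tilde u(x)=u(x)=u_1(x)$. Otherwise, let $P(z)$ be the last set used which contains $x$, and let $j$ be its generation. Then $|x|\ge r_j$, because the smaller shells are covered afterwards. Thus $|z|-|x|\le2d$, and \eqref{eq-lens} gives
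\[
|\tilde u(x)-u_1(x)|=|u_1(z)-u_1(x)|\le4r\sqrt{d/\delta}\;\|\nabla u_1\|_\infty .
\]
Letting $J\to\infty$ we obtain \eqref{eq-claim}.
\end{proof}

\subsection{Oscillating $p$-harmonic functions}\label{sec-3.2}

Let $n\ge2$ and let $(\rho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. Fix $0<\delta<a<R$ and set
\begin{equation}\label{eq-P}
P=B_\delta\cup\{x:|x|^2<a\rho\},\qquad P'=P\setminus\overline B_\delta,\qquad G=B_R\setminus\overline B_\delta .
\end{equation}
The set $P$ is open and star-shaped with respect to $0$, and $\partial P$ has measure zero. For $n=2$ it is the disc $B_a$.

For $k\ge2$ let $\Sigma_k=\{\rho>0,\ 0<\vartheta<\pi/k\}$. We call a function \emph{$k$-odd} if it changes sign under the reflections in the two hyperplanes bounding $\Sigma_k$. A $k$-odd Sobolev function has zero trace on all the half-hyperplanes $\{\vartheta=j\pi/k\}$.

\begin{lemma}\label{lem-wave}
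For all large $k$ there are $k$-odd functions $g_k\in W^{1,p}_0(B_a)$ and $h_k\in g_k+W^{1,p}_0(G)$ such that:
\begin{itemize}
\item[(i)] $\Delta_ph_k=0$ in $G$, and $h_k\ge0$ in $G\cap\Sigma_k$;
\item[(ii)] $h_k\to0$ uniformly on compact subsets of $\overline B_R\setminus\overline P$;
\item[(iii)] $|\nabla h_k|\to\infty$ in measure on $P'$.
\end{itemize}
\end{lemma}

\begin{proof}
Where $\nabla v\neq0$ we write $\Delta_pv=|\nabla v|^{p-2}\mathcal N(v)$, with
\[
\mathcal N(v)=\Delta v+(p-2)\,\frac{D^2v\,\nabla v\cdot\nabla v}{|\nabla v|^2}.
\]
We first recall Wolff's solution \cite{Wo}. The function $\Phi(y_1,y_2)=e^{y_1}\varphi(y_2)$ satisfies $\mathcal N(\Phi)=0$ if
\[
\varphi''+Q(\varphi,\varphi')\,\varphi=0,\qquad Q(s,s')=\frac{(p-1)s^2+(2p-3)s'^2}{s^2+(p-1)s'^2}.
\]
Since $1\le Q\le p-1$, a solution with $\varphi(0)=0<\varphi'(0)$ is global and $(\varphi,\varphi')$ never vanishes. By Sturm comparison it has a first positive zero $\ell$. By homogeneity we may assume that $\max_{[0,\ell]}\varphi=1$.

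\smallskip\noindent
\emph{Barriers.} Put $\kappa=k\ell/\pi$ and $S=\log(\delta\rho/|x|^2)$, and define on $\Sigma_k$
\[
v=\Phi(\kappa S,\kappa\vartheta)=\Bigl(\frac{\delta\rho}{|x|^2}\Bigr)^{\kappa}\varphi(\kappa\vartheta).
\]
Then $0<v\le(\delta/|x|)^\kappa$, and $v$ is homogeneous of degree $-\kappa$. From $\nabla S=\nabla\rho/\rho-2x/|x|^2$ we get
\[
|\nabla S|=|\nabla\vartheta|=\frac1\rho,\qquad\nabla S\cdot\nabla\vartheta=0,\qquad|D^2S|+|D^2\vartheta|\le\frac C{\rho^2}.
\]
Hence the terms of $\mathcal N(v)$ containing second derivatives of $\Phi$ add up to $(\kappa/\rho)^2\mathcal N(\Phi)=0$. The other terms are bounded by $C\kappa\rho^{-2}e^{\kappa S}$. Moreover, $v\le e^{\kappa S}$ and $|\nabla v|^2=\kappa^2\rho^{-2}e^{2\kappa S}(\varphi^2+\varphi'^2)$. So there is $C_0>0$, independent of $k$, such that
\[
|\mathcal N(v)|\le\sigma\,\frac{|\nabla v|^2}{v},\qquad\sigma:=\frac{C_0}{\kappa}.
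\]
For $\mu>0$ we have $\mathcal N(v^\mu)=\mu v^{\mu-1}\bigl(\mathcal N(v)+(p-1)(\mu-1)|\nabla v|^2/v\bigr)$. Take $k$ so large that $\sigma p<1$ and $\beta:=\kappa(1-\sigma)\ge1$. Then
\[
\Delta_p(v^{1-\sigma})\le0\le\Delta_p(v^{1+\sigma})\qquad\text{in }\Sigma_k .
\]
Both functions vanish on $\partial\Sigma_k\setminus\{0\}$ and belong to $W^{1,p}$ on bounded subsets of $\Sigma_k$ away from the origin.

\smallskip\noindent
\emph{Construction.} Put $\Lambda=(a/\delta)^\kappa$. Let $0\le\chi\le1$ be a smooth radial function, supported in $\{\delta/2<|x|<a\}$ and equal to $1$ near $\partial B_\delta$. Let $g_k$ be the $k$-odd extension of $\Lambda\chi v^{1-\sigma}$, and let $h_k\in g_k+W^{1,p}_0(G)$ be $p$-harmonic in $G$. By uniqueness $h_k$ is $k$-odd. Comparison in $G\cap\Sigma_k$, where $v\le1$, gives $h_k\ge0$ and
\begin{equation}\label{eq-bar}
\Lambda v^{1+\sigma}-(a/R)^\kappa\le h_k\le\Lambda v^{1-\sigma}.
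\end{equation}
In terms of $m(x)=a\rho/|x|^2$, this implies
\begin{equation}\label{eq-bar2}
(a/\delta)^{-C_0}\,m^{\kappa+C_0}\,\varphi(\kappa\vartheta)^{2}-1\le h_k\le(a/\delta)^{C_0}\,m^{\kappa-C_0}\qquad\text{in }G\cap\Sigma_k .
\end{equation}
Since $m<1$ outside $\overline P$, we obtain (ii). Since $m>1$ on $P'$, the lower bound shows that $|h_k|\to\infty$ in measure on $P'$. Here we use that the proportion of angles $\vartheta\in(0,\pi/k)$ with $\varphi(\kappa\vartheta)<\eta$ is independent of $k$ and tends to $0$ with $\eta$.

\smallskip\noindent
\emph{The gradient.} We compare $h_k$ with its dilates, as is customary in cones (cf.~\cite{To}). Let $1<\lambda<R/\delta$. The function $\lambda^\beta h_k(\lambda x)$ is $p$-harmonic in $\Sigma_k\cap\{\delta<|x|<R/\lambda\}$. On $|x|=\delta$ it is at most $\Lambda v^{1-\sigma}=h_k$, by \eqref{eq-bar} and homogeneity. On the rest of the boundary it vanishes. Thus $\lambda^\beta h_k(\lambda x)\le h_k(x)$. Differentiating at $\lambda=1$ we find $-x\cdot\nabla h_k\ge\beta h_k$ in $G\cap\Sigma_k$. Hence $|\nabla h_k|\ge|h_k|/R$ almost everywhere in $G$, and (iii) follows.
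\end{proof}

\subsection{Proof of Theorem~\ref{th-scalar}}\label{sec-3.3}

Along a solution without force, the energy $\int A(\nabla u)\cdot\nabla u$ is non-increasing. Together with \eqref{eq-univ} for $v=0$, this gives the following fact.
\begin{equation}\label{eq-comp}
\parbox{0.82\textwidth}{For fixed $t>0$, the values $u(t)$ of all solutions without force form a bounded subset of $V$, hence a relatively compact subset of $L^2(\Omega)$.}
\end{equation}

\medskip\noindent
\textbf{An input which erases the initial state.}
We claim that for all $\tau,\eta>0$ there is $\gamma_0\in L^\infty(0,\tau)$ such that any two solutions of \eqref{eq-scalar} with input $\gamma_0$ are at distance at most $2\eta$ at time $\tau$.

Let $U\in V$ solve $-\dv A(\nabla U)=b$. It is a non-negative, non-trivial supersolution, so $U>0$ almost everywhere by the weak Harnack inequality \cite{Tr}. For $L>0$, let $\gamma_*$ be the $2L$-periodic function equal to $1$ on $(0,L)$ and to $0$ on $(L,2L)$. By \eqref{eq-stab}, \eqref{eq-comp} and Schauder's theorem, equation \eqref{eq-scalar} with input $\gamma_*$ has a $2L$-periodic solution $W$. By \eqref{eq-univ},
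\[
\|W(L)-U\|+\|W(2L)\|\le C\,L^{-1/(p-2)}.
\]
Let $C_1$ be the constant in \eqref{eq-avg} below, which depends only on $\tau$, $\Omega$ and $A$. The set
\[
\mathcal K=\{z\in V:\ \|z\|\ge\eta,\ \|\nabla z\|_{L^p}^p\le C_1\}
\]
is compact in $L^2(\Omega)$, and $\int U|z|>0$ on $\mathcal K$. We can therefore fix $L$ so large that
\begin{equation}\label{eq-drop}
\int_\Omega\bigl(W(L)-W(2L)\bigr)|z|>0\qquad\text{for all }z\in\mathcal K .
\end{equation}

For $j\in\mathbb N$ put $\lambda_j=(4Lj/\tau)^{1/(p-2)}$. The function $v_j(t)=\lambda_jW(\lambda_j^{p-2}t)$ has period $\tau/(2j)$ and solves \eqref{eq-scalar} with input $\lambda_j^{p-1}\gamma_*(\lambda_j^{p-2}t)$. We show that one of these inputs can be taken as $\gamma_0$. If not, for each $j$ there is a solution $u_j$ with the same input such that $w_j=u_j-v_j$ satisfies $\|w_j(\tau)\|>\eta$. Then $\|w_j\|>\eta$ on all of $[0,\tau]$.

The interval $(\tau/2,\tau)$ consists of $j$ periods. By \eqref{eq-univ}, on one of them, say the one starting at $t_j$, the time average of $\int\mathcal D(\nabla v_j,\nabla u_j)$ is at most $C\tau^{-p/(p-2)}$. Set $z_j(s)=w_j(t_j+\lambda_j^{2-p}s)$. By \eqref{eq-mono},
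\begin{equation}\label{eq-avg}
\frac1{2L}\int_0^{2L}\!\!\int_\Omega\Bigl(\lambda_j^{p-2}|\nabla W|^{p-2}|\nabla z_j|^2+|\nabla z_j|^p\Bigr)\le C_1 .
\end{equation}
Moreover $\partial_sz_j=\dv F_j$, where
\[
|F_j|\le C\bigl(|\nabla W|^{p-2}|\nabla z_j|+\lambda_j^{2-p}|\nabla z_j|^{p-1}\bigr).
\]
By \eqref{eq-avg} and H\"older's inequality with $\frac1{p'}=\frac{p-2}{2p}+\frac12$, we have $F_j\to0$ in $L^{p'}$. By the Aubin--Lions lemma, a subsequence of $z_j$ converges weakly in $L^p(0,2L;V)$ and strongly in $L^p(0,2L;L^2(\Omega))$. The limit $z$ is independent of $s$ and belongs to $\mathcal K$.

Lower semicontinuity in \eqref{eq-avg} gives $|\nabla W|^{p-2}|\nabla z|^2=0$ almost everywhere. Hence $A(\nabla W)\cdot\nabla|z|=0$. Testing the equation for $W$ with $|z|$ on $(L,2L)$, where the input vanishes, we find $\int(W(L)-W(2L))|z|=0$. This contradicts \eqref{eq-drop} and proves the claim. Since $A$ is odd, $-\gamma_0$ has the same property as $\gamma_0$.

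\medskip\noindent
\textbf{The topological argument.}
We use inputs which vanish on $(T/2,T)$. Let $\eta=\varepsilon/4$. By \eqref{eq-comp} there is an orthogonal projection $\Pi$ of finite rank $N\geq1$ such that $\|u(T)-\Pi u(T)\|\le\eta$ for all such inputs and all initial data. Take $\gamma_0$ as above for $\tau=T/(2N+2)$, and extend it by zero. For $c=(c_0,\dots,c_N)$ on the boundary of the cube $[-1,1]^{N+1}$, put
\[
\gamma_c(t)=\sum_{i=0}^Nc_i\,\gamma_0(t-i\tau),
\]
and let $u_c$ be the solution with input $\gamma_c$ and $u_c(0)=0$.

The map $c\mapsto\Pi u_c(T)$ is continuous and odd, with values in an $N$-dimensional space. By the Borsuk--Ulam theorem it vanishes at some $c$. For this $c$ we have $\|u_c(T)\|\le\eta$. Moreover $|c_i|=1$ for some $i$. So every solution $u$ with input $\gamma_c$ is within $2\eta$ of $u_c$ at time $(i+1)\tau$, and it remains so by \eqref{eq-stab}. Thus $\|u(T)\|\le3\eta$. By \eqref{eq-stab}, any $\gamma\in C_c^\infty(0,T)$ close enough to $\gamma_c$ in $L^{p'}$ satisfies the conclusion.
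\hfill$\square$

\subsection{Proof of Theorem~\ref{th-main}}\label{sec-3.4}

We check the assumptions of Lemma~\ref{lem-abs}. After a rigid motion, $y=0$ and $e$ is the first coordinate vector. We choose $R$ with $\overline\Omega\subset B_R$ and take $P$, $P'$, $G$ as in \eqref{eq-P}.

\medskip\noindent
\textbf{Verification of $(H_1)$.}
This follows from $\rho\le|x|$, with equality on the $x_1$-axis.

\medskip\noindent
\textbf{Verification of $(H_2)$.}
By Lemma~\ref{lem-imp}(i) we may first replace $u_0$ by $c$ on $B_\delta$, which does not change the target. By closedness we may then assume that $u_0\in C_c^\infty(\Omega)$ and $u_0=c$ on $B_\delta$. Put $K=\|u_0\|_\infty+1$ and $D=\Omega\setminus\overline B_\delta$.

Let $\tau\in(0,1)$. Choose a smooth function $\theta\colon[0,5\tau]\to[0,1]$ with
\[
\theta(0)=0,\qquad\theta=1\text{ on }[\tau,3\tau],\qquad\theta=0\text{ on }[4\tau,5\tau].
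\]
With $g_k$ and $h_k$ from Lemma~\ref{lem-wave}, let $Z_k$ and $u_k$ solve the following Dirichlet problems for $0<t<5\tau$:
\begin{align*}
\partial_tZ_k&=\Delta_pZ_k\ \text{ in }G, & Z_k-\theta g_k&\in W^{1,p}_0(G), & Z_k(0)&=0,\\
\partial_tu_k&=\Delta_pu_k\ \text{ in }D, & u_k-u_0-\theta g_k&\in W^{1,p}_0(D), & u_k(0)&=u_0 .
\end{align*}
The boundary data are smooth in time with values in $W^{1,p}$, and they match the initial data. Testing the Galerkin approximations with their time derivatives therefore shows that $\partial_tZ_k$ and $\partial_tu_k$ belong to $L^2$.

On $B_\delta$ we set $Z_k=\theta g_k$ and $u_k=c+\theta g_k$. Then $u_k$ solves \eqref{eq-main} with a force in $L^{p'}(0,5\tau;V')$ supported in $\overline B_\delta\times[0,5\tau]$. This force is admissible for $\steer{O}$. It thus suffices to prove that
\begin{equation}\label{eq-goal}
\lim_{\tau\to0}\ \limsup_{k\to\infty}\ \bigl\|u_k(5\tau)-c\,\one_P-u_0\one_{\Omega\setminus P}\bigr\|=0 .
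\end{equation}

\smallskip\noindent
\emph{Step 1: the reference trajectory.} By uniqueness $Z_k$ is $k$-odd. Comparison in $G\cap\Sigma_k$ with the stationary solutions $0$ and $h_k$ gives
\begin{equation}\label{eq-Z1}
|Z_k|\le|h_k|\qquad\text{in }G\times(0,5\tau).
\end{equation}
On $(\tau,3\tau)$ the solutions $Z_k$ and $h_k$ have the same boundary values. Let $I=(2\tau,3\tau)$. By \eqref{eq-univ}, $\nabla(Z_k-h_k)$ is bounded in $L^p(G\times I)$ uniformly in $k$. Lemma~\ref{lem-wave}(iii) then yields
\begin{equation}\label{eq-Z2}
|\nabla Z_k|\to\infty\qquad\text{in measure on }P'\times I .
\end{equation}
On $(4\tau,5\tau)$ we have $Z_k\in W^{1,p}_0(G)$. Poincar\'e's inequality on arcs of angle $\pi/k$ gives $\|Z_k\|_{L^p}\le(\pi R/k)\|\nabla Z_k\|_{L^p}$. Hence $\frac{d}{dt}\|Z_k\|^2\le-C^{-1}k^p\|Z_k\|^p$ on this interval, and
\begin{equation}\label{eq-Z3}
\|Z_k(5\tau)\|\le C\,(k^p\tau)^{-1/(p-2)}\to0\qquad(k\to\infty).
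\end{equation}

\smallskip\noindent
\emph{Step 2: a uniform bound.} Put $w_k=u_k-Z_k$ on $\Omega$. Then $w_k(0)=u_0$, and $w_k=c$ on $B_\delta$. By \eqref{eq-Z1} and Lemma~\ref{lem-wave}(ii), for large $k$ we have $|Z_k|\le1$ near $\partial\Omega$. Comparing $u_k$ with $Z_k\pm K$ in $D$, we obtain
\begin{equation}\label{eq-w}
|w_k|\le K\qquad\text{in }\Omega\times(0,5\tau).
\end{equation}

\smallskip\noindent
\emph{Step 3: the exterior of $P$.} Fix $\eta>0$. Choose $\psi\in C_c^\infty(\Omega)$ and then $\zeta\in C_c^\infty(\Omega\setminus\overline P)$, both with values in $[0,1]$, such that
\[
\psi=1\text{ near }\overline P,\qquad|\supp\psi\setminus P|<\eta,\qquad\zeta=1\text{ on }\supp\nabla\psi,\qquad|\{x\in\Omega\setminus P:\zeta\ne1\}|<\eta .
\]
Below, $C_\eta$ denotes constants which are independent of $k$ and $\tau$.

For large $k$ we have $|Z_k|\le1$ on $\supp\zeta$, and so $|u_k|\le K+1$ there. Test the equation for $u_k$ with $(u_k-u_0)\zeta^p$, and the equation for $Z_k$ with $Z_k\zeta^p$. Young's inequality gives
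\begin{equation}\label{eq-out}
\int_\Omega(u_k(5\tau)-u_0)^2\zeta^p+\int_0^{5\tau}\!\!\int_\Omega\bigl(|\nabla u_k|^p+|\nabla Z_k|^p\bigr)\zeta^p\le C_\eta\tau .
\end{equation}
On the set where $\zeta\ne1$ we use $|u_k-u_0|\le|Z_k|+2K$ and \eqref{eq-Z3}. We conclude that
\begin{equation}\label{eq-ext}
\limsup_{k\to\infty}\int_{\Omega\setminus P}(u_k(5\tau)-u_0)^2\le4K^2\eta+C_\eta\tau .
\end{equation}

\smallskip\noindent
\emph{Step 4: the interior of $P$.} Let $E_k(t)=\int_\Omega(w_k(t)-c)^2\psi$. Test the difference of the two equations with $(w_k-c)\psi\in W^{1,p}_0(D)$. For $0\le s\le5\tau$, using \eqref{eq-w} and then \eqref{eq-out}, we find
\begin{equation}\label{eq-in}
\begin{aligned}
E_k(5\tau)+2\int_s^{5\tau}\!\!\int_D\psi\,\mathcal D(\nabla Z_k,\nabla u_k)
&\le E_k(s)+4K\int_0^{5\tau}\!\!\int_D|\nabla\psi|\bigl(|\nabla u_k|^{p-1}+|\nabla Z_k|^{p-1}\bigr)\\
&\le E_k(s)+C_\eta\tau .
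\end{aligned}
\end{equation}
With $s=0$ and \eqref{eq-mono}, this shows that
\[
\int_I\int_{P'}\bigl(|\nabla Z_k|^{p-2}|\nabla w_k|^2+|\nabla w_k|^p\bigr)\le C_\eta .
\]
For any $\lambda>0$, H\"older's inequality now gives
\[
\int_I\int_{P'}|\nabla w_k|^2\le C_\eta\lambda^{2-p}+C_\eta\,\bigl|\{|\nabla Z_k|\le\lambda\}\cap(P'\times I)\bigr|^{1-2/p}.
\]
We let $k\to\infty$, use \eqref{eq-Z2}, and then let $\lambda\to\infty$. It follows that $\nabla w_k\to0$ in $L^2(P'\times I)$.

Since $w_k=c$ on $B_\delta$ and $P$ is star-shaped, integration along rays gives
\[
\int_P(w_k-c)^2\le a^{n+1}\delta^{1-n}\int_{P'}|\nabla w_k|^2\qquad\text{for almost every }t.
\]
So there are times $s_k\in I$ with $\int_P(w_k(s_k)-c)^2\to0$. By \eqref{eq-w}, $\limsup_kE_k(s_k)\le4K^2\eta$. Taking $s=s_k$ in \eqref{eq-in} and recalling \eqref{eq-Z3}, we arrive at
\begin{equation}\label{eq-int}
\limsup_{k\to\infty}\int_P(u_k(5\tau)-c)^2\le4K^2\eta+C_\eta\tau .
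\end{equation}
We add \eqref{eq-ext} and \eqref{eq-int}, let $\tau\to0$, and then let $\eta\to0$. This proves \eqref{eq-goal}, and hence $(H_2)$.

\subsubsection*{Conclusion of the proof}
By Lemma~\ref{lem-abs} we have $0\steer{\omega}u_1$. So there are $\tau<T/2$ and a control in $C_c^\infty(\omega\times(T-\tau,T))$ which steers the state $0$ at time $T-\tau$ to within $\varepsilon/2$ of $u_1$ at time $T$. On $(0,T-\tau)$ we use Theorem~\ref{th-scalar}, with a profile $b\in C_c^\infty(\omega)$, to achieve $\|u(T-\tau)\|<\varepsilon/2$ for every $u_0$. By \eqref{eq-stab}, the two controls together prove the first assertion.

For the second assertion we may assume that $u_1\in C_c^\infty(\Omega)$. We use the following smoothing estimate (V\'eron \cite{Ve}; see also \cite{CH}). For $p>2$ there are $C,\alpha,\nu>0$ such that any two solutions of \eqref{eq-main} without force satisfy
\[
\|u(s)-\bar u(s)\|_\infty\le C\,s^{-\alpha}\,\|u(0)-\bar u(0)\|^\nu\qquad(s>0).
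\]
Let $\bar u$ be the solution without force with $\bar u(0)=u_1$. By comparison, $\|\bar u(s)-u_1\|_\infty\le s\|\Delta_pu_1\|_\infty$. Fix $s\in(0,T)$ so that this is less than $\varepsilon/2$. By the first assertion on $(0,T-s)$, we can make $C s^{-\alpha}\|u(T-s)-u_1\|^\nu<\varepsilon/2$ for every $u_0$. Taking $f=0$ on $(T-s,T)$, we obtain $\|u(T)-u_1\|_\infty<\varepsilon$.
\hfill$\square$

\begin{remark}[Scope of the method]
In the verification of $(H_2)$, the condition $p>2$ makes a large gradient act as a large conductivity, and the angular variable makes the reference trajectory disappear quickly, see \eqref{eq-Z3}. The second point requires $n\ge2$ and the symmetries of $\Delta_p$. For $n=1$ and for variable coefficients we have therefore treated only the target zero. The controls and the intermediate states are very large and change sign. We obtain no estimate of their size, and we make no claim about exact null controllability.
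\hfill$\lhd$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev, A.~V. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005) 108--152.

\bibitem{CL} N. C\^indea, G. Lacour, Null controllability of quasilinear parabolic equations with gradient dependent coefficients, arXiv:2304.08022.

\bibitem{Co} J.-M. Coron, Control and Nonlinearity, American Mathematical Society, Providence, 2007.

\bibitem{CDDM} J.-M. Coron, J.~I. D\'iaz, A. Drici, T. Mingazzini, Global null controllability of the 1-dimensional nonlinear slow diffusion equation, Chin. Ann. Math. Ser. B 34 (2013) 333--344.

\bibitem{CH} T. Coulhon, D. Hauer, Regularisation effects of nonlinear semigroups, arXiv:1604.08737.

\bibitem{DR} J.~I. D\'iaz, \'A.~M. Ramos, Some results about the approximate controllability property for quasilinear diffusion equations, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997) 1243--1248.

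\bibitem{DB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.

\bibitem{FPZ} C. Fabre, J.-P. Puel, E. Zuazua, Approximate controllability of the semilinear heat equation, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995) 31--61.

\bibitem{FLTM} E. Fern\'andez-Cara, J. L\'imaco, Y. Thamsten, D. Menezes, Local null controllability of a quasi-linear system and related numerical experiments, ESAIM Control Optim. Calc. Var. 29 (2023), Paper No.~27.

\bibitem{HP} M.~A. Herrero, M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985) 145--158.

\bibitem{Li} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, Paris, 1969.

\bibitem{LZ} X. Liu, X. Zhang, Local controllability of multidimensional quasi-linear parabolic equations, SIAM J. Control Optim. 50 (2012) 2046--2064.

\bibitem{To} P. Tolksdorf, On the Dirichlet problem for quasilinear equations in domains with conical boundary points, Comm. Partial Differential Equations 8 (1983) 773--817.

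\bibitem{Tr} N.~S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967) 721--747.

\bibitem{Ve} L. V\'eron, Effets r\'egularisants de semi-groupes non lin\'eaires dans des espaces de Banach, Ann. Fac. Sci. Toulouse Math. (5) 1 (1979) 171--200.

\bibitem{Wo} T.~H. Wolff, Gap series constructions for the $p$-Laplacian, J. Anal. Math. 102 (2007) 371--394.

\end{thebibliography}

\end{document}
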